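# Compactness, degree and exact multiplicity for Liouville–Choquard equations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen–Deng and Battaglia–Luo recently constructed multi-bubble solutions of the critical exponential Choquard equation on bounded domains of dimension four and two. We prove the converse and develop the global theory, in every dimension $n\ge2$ and for every Riesz exponent. Every unbounded sequence of solutions with bounded mass is a sum of simple interior bubbles. For generic coefficients, the concentrating solutions are in bijection with the critical points of explicit finite-dimensional functions. We compute the Leray–Schauder degree of the mean field problem. For Riesz exponent below two, multi-bubble blow-up occurs only from above the critical masses, which gives existence at these masses. On a convex domain there are exactly two solutions for small values of the parameter, with no assumption on the mass.

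## 1. Introduction

### 1.1 The problem

Let $n\ge2$ and $0<\alpha\le n$. Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain, and let $K\in C^3(\overline\Omega)$ be positive. Put
$$b=n-\frac\alpha2,\qquad M=2b,\qquad \omega(z)=(1+|z|^2)^{-b},\qquad F(z)=c_F(1+|z|^2)^{-n},$$
where $c_F$ is fixed by $\int F=M$.

For $\alpha<n$ let $Iw=c_\alpha|\cdot|^{-\alpha}*w$, with functions on $\Omega$ extended by zero. Stereographic projection shows that $c_\alpha$ can be chosen so that $\omega\,I\omega=F$, and that $\log\frac1{|\cdot|}*F=\log\omega$. For $\alpha=n$ let $Iw=c_Fw$; this is the local case.

With $N(u)=Ke^u\,I(Ke^u)$ and $\gamma_n=\frac12(4\pi)^{n/2}\Gamma(\frac n2)$, we study
$$(-\Delta)^{n/2}u=\gamma_n\,\varepsilon^{2b}N(u)\tag{$P_\varepsilon$}$$
and its mean field form
$$(-\Delta)^{n/2}u=\gamma_n\,\rho\,\frac{N(u)}{\int_\Omega N(u)}.\tag{$M_\rho$}$$
The operator is the spectral power of the Dirichlet Laplacian. For even $n$ it is the polyharmonic operator with Navier conditions. Up to a constant factor in $\varepsilon$, $(P_\varepsilon)$ is the problem of [CD] when $n=4$ and that of [BL] when $n=2$.

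Let $G(x,y)=-\log|x-y|+H(x,y)$ be the kernel of $\gamma_n(-\Delta)^{-n/2}$, and let $\mathcal R(x)=H(x,x)$. A solution of $(P_\varepsilon)$ is a function $u\in C(\overline\Omega)$ with
$$u=Gf,\qquad f=w\,Iw,\qquad w=\varepsilon^bKe^u .$$
Its *mass* is $\rho(u)=\int f$. Thus the solutions of $(M_\rho)$ are the solutions of mass $\rho$ of the problems $(P_\varepsilon)$.

Nondegeneracy and Morse index refer to $J(u)=\frac12\|u\|^2-\frac12\varepsilon^{2b}\int N(u)$ on $\mathcal H=D((-\Delta)^{n/4})$, where $\|u\|^2=\gamma_n^{-1}\|(-\Delta)^{n/4}u\|_2^2$. By Trudinger's inequality $J$ is smooth, and its critical points are exactly the solutions.

On $\mathcal C_m=\{\xi\in\Omega^m:\xi_i\ne\xi_l\text{ for }i\ne l\}$ define
$$\mathcal F_m(\xi)=\sum_i\Big[\log K(\xi_i)+\frac M2\mathcal R(\xi_i)\Big]+M\sum_{i<l}G(\xi_i,\xi_l),$$
$$S_i(\xi)=\log K(\xi_i)+M\mathcal R(\xi_i)+M\sum_{l\ne i}G(\xi_i,\xi_l).$$
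A sequence of solutions *blows up at* $\xi\in\mathcal C_m$ if $f\rightharpoonup M\sum_i\delta_{\xi_i}$ as measures on $\overline\Omega$.

### 1.2 Previous results

For $\alpha<n$, the best results known to us are the following.

- **Chen and Deng [CD]** ($n=4$) construct solutions blowing up at stable critical points of $\mathcal F_m$. At a nondegenerate point they obtain nondegeneracy and the Morse index. Their uniqueness holds among solutions already known to be close to the constructed one, with centres within $O(\varepsilon)$ of its centres.
- **Battaglia and Luo [BL]** ($n=2$) construct single peaks for all $\alpha$, and multiple peaks for $\alpha>1/2$. They leave $\alpha\le1/2$ open.
- **Gluck [Gl]** ($n=2$) proves an interior concentration–compactness alternative, with local masses that are integer multiples of the bubble mass. He assumes a bound on $\|w\|_{L^{4/(4-\alpha)}}$, which implies a mass bound.
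- **Huang and Niu [HN]** classify the entire solutions. Their nondegeneracy is in [GLM] for $n=2$ and [CD2] for $n=4$.

For the local equation in the plane there is a complete theory. It covers blow-up [BM, NS, LS, Li], constructions [DKM], the degree [CL], the Morse index [GGOS] and local uniqueness [BJLY]. For the local Navier problem with $n=4$, blow-up, the degree and constructions are in [LW, LWW, CMM].

### 1.3 Results

**Theorem A (compactness).** *Let $u_j$ solve $(P_{\varepsilon_j})$, with $\sup_j\rho(u_j)<\infty$. Along a subsequence, either $u_j$ is bounded in $W^{1,\infty}(\Omega)$, or $\varepsilon_j\to0$ and $u_j$ blows up at a critical point $\xi\in\mathcal C_m$ of $\mathcal F_m$, for some $m\ge1$. In the second case $\rho(u_j)\to mM$ and, uniformly on $\overline\Omega$,*
$$u_j(x)=\sum_{i=1}^m\Big[-b\log\big(\delta_{i,j}^2+|x-x_{i,j}|^2\big)+MH(x,\xi_i)\Big]+o(1),\tag{1.1}$$
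*where $x_{i,j}\to\xi_i$ and $b\log(\delta_{i,j}/\varepsilon_j)\to S_i(\xi)$. The same holds for coefficients $K_j\to K$ in $C^3$.*

**Theorem B (all solutions of bounded mass).**

1. *If $\xi$ is an isolated critical point of $\mathcal F_m$ with nonzero local degree, there is a family of solutions that blows up at $\xi$ as $\varepsilon\to0$.*
2. *If $\xi$ is nondegenerate, this family $u_{\varepsilon,\xi}$ is unique: every sequence of solutions blowing up at $\xi$ eventually belongs to it. For small $\varepsilon$, $u_{\varepsilon,\xi}$ is nondegenerate, with Morse index $m+\operatorname{ind}(-D^2\mathcal F_m(\xi))$.*
3. *Let $0<\Lambda\notin M\mathbb N$, and suppose that $\mathcal F_m$ is a Morse function for all $m<\Lambda/M$. This holds for a dense set of $K$. For small $\varepsilon$, the solutions of mass at most $\Lambda$ are exactly one small solution of index $0$ and the $u_{\varepsilon,\xi}$. Here $\xi$ runs over the finitely many critical points of these $\mathcal F_m$, modulo permutations.*

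By Theorem A, the Leray–Schauder degree $\mathfrak d(\rho)$ of $(M_\rho)$ in a large ball of $C(\overline\Omega)$ is defined for $\rho\notin M\mathbb N$. Let $\chi$ be the Euler characteristic of $\Omega$.

**Theorem C (degree).** *If $m\ge0$ and $mM<\rho<(m+1)M$, then*
$$\mathfrak d(\rho)=\binom{m-\chi}{m}=\frac{(1-\chi)(2-\chi)\cdots(m-\chi)}{m!}.$$
*Moreover, if $m\ge1$ and $\binom\chi m\ne0$, then for every $K$ and all small $\varepsilon$ problem $(P_\varepsilon)$ has a solution whose mass tends to $mM$.*

For the local equation, the sign of $\rho(u_j)-mM$ depends on $K$ and $\Omega$ [CL, LW]. The nonlocal equation behaves differently.

**Theorem D (critical masses).** *Let $0<\alpha<2$ and $m\ge2$. Every sequence blowing up at $m$ points eventually satisfies*
$$c\,\varepsilon_j^\alpha\le\rho(u_j)-mM\le C\varepsilon_j^\alpha,\qquad c>0 .$$
*Hence the solution set of $(M_{mM})$ is compact, and its degree is $\binom{m-1-\chi}{m-1}$. If $\chi\le0$, then $(M_\rho)$ is solvable for every positive $\rho\ne M$.*

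In particular, the last statement holds on every multiply connected planar domain, for all $K$ and all $\alpha\in(0,2)$.

**Theorem E (star-shaped and convex domains).**

1. *If $\Omega$ is strictly star-shaped, then $\rho(u)\le C(\Omega,K,\alpha)$ for all solutions of $(P_\varepsilon)$ and all $\varepsilon>0$.*
2. *If $\Omega$ is convex, then $D^2\mathcal R$ is negative definite at every point.*
3. *If $\Omega$ is convex and $\log K$ is concave, then $(P_\varepsilon)$ has exactly two solutions for all small $\varepsilon$. Both are nondegenerate, and their Morse indices are $0$ and $1$.*

**What is new.** For $\alpha<n$ these theorems are new to our knowledge, apart from the overlap with [CD, BL, Gl] described above. No result of those three papers is used.

For $\alpha=n$ we have not found B(2), B(3) or E(3) in the literature when $n\ge3$, nor Theorem C when $n\ne2,4$. For example, E(3) shows that the Navier problem for $\Delta^2u=\lambda e^u$ has exactly two solutions for small $\lambda>0$ on every smooth bounded convex domain in $\mathbb R^4$.

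Statement E(2) is due to Caffarelli and Friedman [CF] for $n=2$. Liang and Wang [LiW] proved nondegeneracy of the Robin centre of $(-\Delta)^s$ on convex domains when $n>2s$, addressing a question of Takahashi. E(2) settles the logarithmic case $n=2s$, which they exclude.

**Methods.** We use bubble selection as in [DR], a symmetrized Pohozaev identity as in [OS], and a Pohozaev argument at the boundary in the spirit of [RW]. In the Lyapunov–Schmidt reduction we keep the bubbles fixed and deform the kernels by diffeomorphisms. Derivatives in the centres then cost no power of $\varepsilon$, so small $\alpha$ causes no difficulty. The degree is computed by a truncation that needs no estimate of $\rho(u_j)-mM$.

We suppress the index $j$ and pass to subsequences freely. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $\nu$ for the outer normal.

## 2. Preliminaries

### 2.1 The Green function

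For a vector field $X$ put
$$G_X(x,y)=X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG,\qquad E(x,y)=\frac{d(y)}{(|x-y|+d(x))^2}.$$

**Lemma 1.** *$H$ is smooth on $\Omega\times\overline\Omega$, and*
$$G\asymp\log\Big(1+\frac{d(x)d(y)}{|x-y|^2}\Big),\qquad|\nabla_xG|\le\frac C{|x-y|},\qquad|\nabla_xH|\le\frac C{d(x)}.\tag{2.1}$$
*(a) If $X$ is smooth on $\overline\Omega$ and $X=-\nu$ on $\partial\Omega$, then $G_X\ge cE-C$ and $X\cdot\nabla\mathcal R\ge c/d-C$.*

*(b) If $X=x-x_0$ and $X\cdot\nu>0$ on $\partial\Omega$, then $G_X\le-cE$.*

*Proof.* Let $p_t$ and $g_t$ be the Dirichlet and the free heat kernel. Then
$$G=\frac12\int_0^\infty(4\pi t)^{n/2}p_t\,\frac{dt}t,\qquad H=\text{const}+\frac12\int_0^\infty\big[(4\pi t)^{n/2}(p_t-g_t)+1_{t>1}\big]\frac{dt}t.\tag{2.2}$$
We use the following classical bounds [Da, Zh, So, LSU].

- For $t\le1$, $p_t$ lies between two expressions of the form $C\min\{1,d(x)d(y)/t\}\,t^{-n/2}e^{-c|x-y|^2/t}$.
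- For $t\ge1$, $p_t\asymp e^{-\lambda_1t}d(x)d(y)$.
- For all $t$, $|\nabla_xp_t|\le Ct^{-(n+1)/2}e^{-c|x-y|^2/t}$.

Integration gives the first two estimates in (2.1).

The difference $g_t-p_t$ is caloric in each space variable, with zero initial data and boundary values $g_t$. Parabolic regularity gives the smoothness of $H$. The maximum principle gives $0\le g_t-p_t\le Cd(x)^{-n}$, so $|\nabla_x(g_t-p_t)|\le Cd(x)^{-n-1}$ by interior estimates. Use this for $t\le d(x)^2$ and the Gaussian gradient bound for $t>d(x)^2$. This proves the third estimate.

Now let $X=e+\tau x$, and put $\pi_t(x,\zeta)=-\partial_{\nu_\zeta}p_t(x,\zeta)\ge0$. The operator
$$X(x)\cdot\nabla_x+X(y)\cdot\nabla_y+\tau(2t\partial_t+n)$$
annihilates $g_t$. Applied to $p_t$, it gives a caloric function of $(t,x)$ with zero initial data and boundary values $-(X\cdot\nu)\pi_t(y,\cdot)$. Represent this function by its boundary values and integrate against $\frac12(4\pi t)^{n/2}dt/t$. The term $\tau(2t\partial_t+n)p_t$ integrates to zero, and we get the Hadamard formula
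$$G_X(x,y)=-\int_{\partial\Omega}(X\cdot\nu)\,Q\,dS_\zeta,\qquad Q=\frac{(4\pi)^{n/2}}2\iint_{t,t'>0}(t+t')^{\frac n2-1}\pi_t(x,\zeta)\pi_{t'}(y,\zeta)\,dt\,dt'.$$

By the gradient bound, $Q$ is bounded when $\zeta$ stays away from $x$ and $y$. Let $P=\int_0^\infty\pi_t\,dt$ be the Poisson kernel. Since $n\ge2$, (2.1) gives
$$Q\ge P(x,\zeta)\,|\partial_\nu G(y,\zeta)|\ge cP(x,\zeta)\,d(y)|y-\zeta|^{-2}.$$
The set $\partial\Omega\cap B(x,2d(x))$ has harmonic measure at least $c$ seen from $x$. So the integral of $Q$ over it is at least $cE(x,y)$. This proves (b).

For (a), put $e=X(x)$. Then $G_X=G_e+O(1)$ by (2.1), and $G_e=e\cdot(\nabla_x+\nabla_y)H$. Choose $r_1$ so that $e\cdot\nu(\zeta)\le-\frac12$ whenever $|\zeta-x|\le2r_1$. If $d(x)\ge r_1$ or $|x-y|\ge r_1$, both $G_e$ and $E$ are bounded. Otherwise the points with $|\zeta-x|>2r_1$ contribute $O(1)$ to the Hadamard formula, and the others contribute at least $cE$. Thus $G_e\ge cE-C$. Letting $y\to x$ gives the bound for $\mathcal R$. ∎

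### 2.2 The nonlocal term

**Lemma 2.** *Let $w\ge0$ and $\int wIw\le\Lambda$. For every ball $B=B(x,r)$,*
$$\int_Bw\le Cr^{\alpha/2},\qquad I(w1_{B^c})(x)\le Cr^{-\alpha/2}.$$
*If also $w\le Cr^{-b}$ on $B$, then $Iw(x)\le C'r^{-\alpha/2}$.*

*Proof.* For $\alpha=n$ the first bound is Cauchy–Schwarz and the others are trivial. Let $\alpha<n$ and square the two integrals. For $y,z\in B$ use $|y-z|\le2r$. For $y,z\notin B$ use $|y-z|\le2|y-x||z-x|/r$. The last claim follows from $n-\alpha-b=-\alpha/2$. ∎

For a solution let $d\Pi=c_\alpha w(x)w(y)|x-y|^{-\alpha}dx\,dy$ and
$$\kappa_X(x,y)=\frac{\operatorname{div}X(x)+\operatorname{div}X(y)}2-\frac\alpha2\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$
If $\alpha=n$, let $\Pi$ be $f\,dx$ placed on the diagonal, and let $\kappa_X=\frac12\operatorname{div}X(x)$.

In both cases $\Pi$ has marginals $f$, and $\kappa_X$ is bounded in terms of the Lipschitz constant of $X$. If $X=e+\tau x$ on an open set $B$, then $\kappa_X=\tau b$ on $B\times B$.

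**Lemma 3.** *For every solution and every smooth $X$ on $\overline\Omega$,*
$$\frac12\iint G_X\,f(x)f(y)+\int fX\cdot\nabla\log K+\iint\kappa_X\,d\Pi=\theta\int_{\partial\Omega}fX\cdot\nu,\tag{2.3}$$
*where $\theta=1$ for $\alpha<n$ and $\theta=\frac12$ for $\alpha=n$.*

*Proof.* By (2.1), $w$ is Lipschitz. The first two terms add up to $\int fX\cdot\nabla\log w=\int(Iw)X\cdot\nabla w$. For $\alpha=n$, integrate by parts. For $\alpha<n$, replace the Riesz kernel by $(|x-y|^2+t)^{-\alpha/2}$, integrate by parts in $x$, and symmetrize in $x$ and $y$. Then let $t\downarrow0$, using dominated convergence. ∎

We use the following classification theorem. Let $v\in C^n(\mathbb R^n)$ solve $(-\Delta)^{n/2}v=\gamma_ne^vIe^v$, with $v=o(|z|^2)$ and $e^vIe^v\in L^1$. If $\alpha<n$, assume also $e^v\in L^1$. Then $e^v=A(\delta^2+|z-z_0|^2)^{-b}$. This is [HN, Theorem 1.3] for $\alpha<n$, and [ChL, Xu] for $\alpha=n$.

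**Lemma 4.** *Let $w=e^v$ on $\mathbb R^n$, with $v\le v(0)=0$, $f=wIw\in L^1$ and*
$$\nabla v(z)=-\int\frac{z-z'}{|z-z'|^2}f(z')\,dz'.$$
*Then $w=\omega$.*

*Proof.* By Lemma 2, $Iw$ and $f$ are bounded. Hence $\nabla v$ is bounded, $f$ is Lipschitz, and $v\in C^n$.

Put $a=\int f>0$. The proof of Lemma 3 applies with $G=-\log|x-y|$, $K=1$ and $X=\eta(z/R)z$, where $\eta$ is a cutoff. These fields are uniformly Lipschitz. Letting $R\to\infty$ gives $-a^2/2+ba=0$, so $a=M$.

We have $v(z)=\int\log\frac{|z'|}{|z-z'|}f(z')\,dz'$. The logarithm equals $-\log|z|+O(1)$ after integration over a fixed ball, in the sense that this part of the integral is $-\log|z|\int_{B_R}f+O(1)$. Outside that ball, bound the logarithm by $\log(1+|z|)+\log_+\frac1{|z-z'|}$. It follows that $v\le-(M-o(1))\log|z|$ at infinity.

If $\alpha<n$, then $M>n$, so $w\in L^1$. The classification and $\max v=v(0)=0$ give $w=\omega(\cdot/\delta)$. Finally $a=M$ forces $\delta=1$. ∎

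### 2.3 Weighted norms

Let $\varepsilon\to0$ and $L=|\log\varepsilon|$. Consider centres $x_i\to\xi_i$ with $\xi\in\mathcal C_m$, and scales $\delta_i\to0$ with $|\log\delta_i|\asymp L$. Fix $r_0$ so that the balls $B(\xi_i,4r_0)$ are disjoint and lie in $\Omega$. Put $B_i=B(\xi_i,r_0)$, $s(x)=\min_i|x-x_i|$, $\sigma=\frac14\min\{\alpha,1\}$ and
$$F_i=\delta_i^{-n}F\Big(\frac{x-x_i}{\delta_i}\Big),\qquad\Theta_\sigma=\sum_i\frac{\delta_i^\sigma}{(\delta_i+|x-x_i|)^{n+\sigma}},\qquad a_i(h)=\int_{B_i}h,$$
$$\|h\|_*=\|h/\Theta_\sigma\|_\infty,\qquad\|h\|_Y=\|h\|_*+L\sum_i|a_i(h)|.$$

A function $v$ *converges in core $i$* if $v(x_i+\delta_iz)$ converges locally uniformly in $z$. For densities such as $f$ and $h$ we include the factor $\delta_i^n$, and for $w$ the factor $\delta_i^b$.

**Lemma 5.** *(a) $\|Gh\|_\infty\le C\|h\|_Y$ and $L|a_i(h)|\le C(|Gh(x_i)|+\|h\|_*)$.*

*(b) $|\nabla Gh|\le C\|h\|_*\sum_i(\delta_i+|x-x_i|)^{-1}$. If $\|h\|_*\le C$ and $h\to h_\infty$ in core $i$, then $\delta_i\nabla Gh\to\nabla(\log\frac1{|\cdot|}*h_\infty)$ in that core.*

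*(c) If $|h|\le C\Theta_{2\sigma}$ and $h\to0$ in every core, then $\|h\|_*\to0$.*

*(d) $GF_i=-b\log(\delta_i^2+|x-x_i|^2)+MH(x,\xi_i)+o(1)$ uniformly.*

*Proof.* We have
$$\Big|\log\frac{1+|z|}{|z-z'|}\Big|\le\log(1+|z'|)+\log\Big(1+\frac1{|z-z'|}\Big).$$
The integral of the right side against $(1+|z'|)^{-n-\sigma}$ is bounded uniformly in $z$. Also $\int|H(x,y)|\Theta_\sigma(y)\,dy\le C$.

Split $h=\sum h_i$ in proportion to the terms of $\Theta_\sigma$. Then $\int h_i=a_i(h)+O(\|h\|_*\max\delta_l^\sigma)$, and $L\max\delta_l^\sigma\to0$. Rescaling each piece gives
$$Gh(x)=\sum_ia_i(h)\log\frac1{\delta_i+|x-x_i|}+O(\|h\|_*).$$
This proves (a). Part (b) follows from (2.1) and dominated convergence. Part (c) holds because $\Theta_{2\sigma}\le R^{-\sigma}\Theta_\sigma$ outside $\bigcup B(x_i,R\delta_i)$. Part (d) follows from $\log\frac1{|\cdot|}*F=\log\omega$. ∎

## 3. Proof of Theorem A

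Let $\rho(u)\le\Lambda$. Since $u\ge0$, $\varepsilon$ is bounded.

**Step 1: selection of bubbles.** Suppose we have $m\ge0$ sequences $(x_i,\delta_i)$ such that
$$\frac{d(x_i)}{\delta_i}\to\infty,\qquad\frac{|x_i-x_l|}{\delta_i+\delta_l}\to\infty\quad(i\ne l),\qquad w(x_i)=\delta_i^{-b},$$
and such that $w\to\omega$ and $f\to F$ in each core. Then $mM\le\Lambda$. Let $r(x)$ be the distance from $x$ to $\partial\Omega\cup\{x_1,\dots,x_m\}$.

Suppose $\max r^bw\to\infty$. Let $y$ be a maximum point and put $\delta=w(y)^{-1/b}$, so that $r(y)/\delta\to\infty$. The function $\tilde w(z)=\delta^bw(y+\delta z)$ satisfies $\tilde w(0)=1$ and $\tilde w\le1+o(1)$ on compact sets. By Lemma 2, $\tilde f=\tilde wI\tilde w$ is locally bounded. By (2.1),
$$\nabla\log\tilde w(z)=-\int\frac{z-z'}{|z-z'|^2}\tilde f(z')\,dz'+O\Big(\frac\delta{d(y)}\Big).$$
So $\log\tilde w$ converges locally uniformly along a subsequence. The tail bound of Lemma 2 allows passage to the limit in $I\tilde w$. In the last display, the part $|z-z'|>R$ of the integral is at most $\Lambda/R$. By Lemma 4 the limit of $\tilde w$ is $\omega$.

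Since $r^bw$ is bounded on each $B(x_i,R\delta_i)$, we also have $|y-x_i|/\delta_i\to\infty$. Thus $(y,\delta)$ can be added to the list. The process stops after finitely many steps, and then Lemma 2 gives
$$w\le Cr^{-b},\qquad Iw\le Cr^{-\alpha/2},\qquad f\le Cr^{-n}.\tag{3.1}$$

By (2.1), $G\le C\log(2+d(x)/|x-y|)$. Use (3.1) on $B(x,r(x)/2)$ and the mass bound elsewhere. For every $\eta>0$ this gives
$$u(x)\le C_\eta\quad\text{whenever }r(x)\ge\eta\,d(x).\tag{3.2}$$
If $m=0$, then $u$, $f$ and $\nabla u$ are bounded. Assume from now on that $m\ge1$.

**Step 2: the bubbles stay away from the boundary.** Outside the balls $B(x_i,d(x_i)/2)$ we have $r\ge d/3$, so $w\le C$ there. If $\alpha<n$ and $\zeta\in\partial\Omega$, Lemma 2 gives
$$f(\zeta)\le C+C\sum_id(x_i)^{\alpha/2}|\zeta-x_i|^{-\alpha}\le C+C\sum_i|\zeta-x_i|^{-\alpha/2}.$$
Since $\alpha/2<n-1$, we get $\int_{\partial\Omega}f\le C$. For $\alpha=n$ this bound is immediate.

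Now (2.3) and Lemma 1(a) give $\iint E\,f(x)f(y)\le C$. The set $B(x_i,\delta_i)^2$ contributes at least $c/d(x_i)$. Hence $x_i\to\xi_i\in\Omega$.

**Step 3: one bubble at each point.** Fatou's lemma gives $\liminf u\ge MG(\cdot,\xi_1)$, and so $\int e^u\to\infty$, because $M\ge n$. Since $\int w\le C$, it follows that $\varepsilon\to0$.

Let $\Sigma=\{\xi_1,\dots,\xi_m\}$. By (3.2) and Lemma 2, $w+f\le C\varepsilon^b$ outside any neighbourhood of $\Sigma$. Thus $f\rightharpoonup\sum_{y\in\Sigma}a_y\delta_y$, where $a_y\ge M\,\#\{i:\xi_i=y\}$. Lemma 2 on small balls around $\Sigma$ gives $\int w\to0$. Therefore $\Pi(|x-x'|>\eta)\to0$ for every $\eta>0$, and $\Pi\rightharpoonup\sum a_y\delta_{(y,y)}$.

Apply (2.3) with $X$ supported near $y\in\Sigma$ and equal to $x-y$ close to $y$. The kernel $G_X$ is bounded and extends continuously near $\Sigma\times\Sigma$. In the limit, $-a_y^2/2+ba_y=0$. So $a_y=M$, and the $\xi_i$ are distinct. Taking $X$ constant near $\xi_i$ instead gives $\nabla_{\xi_i}\mathcal F_m(\xi)=0$.

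**Step 4: decay between the scales.** Take any points $x$ with $s=|x-x_i|\to0$ and $s/\delta_i\to\infty$. The densities $s^nf(x_i+s\,\cdot)$ have bounded mass. They converge vaguely to $M\delta_0$ by Step 3, and they are bounded near the unit sphere by (3.1). Therefore
$$(x-x_i)\cdot\nabla\log w(x)=-\int\frac{(x-x_i)\cdot(x-y)}{|x-y|^2}f(y)\,dy+O(s)\longrightarrow-2b.$$
Since $2\sigma<b$, there are fixed $R$ and $s_0$ such that the left side is at most $-b-2\sigma$ for $R\delta_i\le s\le s_0$. Integrating along rays gives $w\le C\delta_i^{2\sigma}(\delta_i+s)^{-b-2\sigma}$ for $s\le s_0$.

At $s=s_0$, the bound $w\ge c\varepsilon^b$ yields $\varepsilon^b\le C\delta_i^{2\sigma}$. With (3.1) and Step 3 we obtain, on all of $\Omega$,
$$w\le C\sum_i\delta_i^{2\sigma}(\delta_i+|x-x_i|)^{-b-2\sigma},\qquad f\le C\Theta_{2\sigma}.\tag{3.3}$$
We have also shown $|\log\delta_i|\le CL$. Conversely, $w(x_i)\ge1$ gives $bL-C\le u(x_i)\le C|\log\delta_i|$. So §2.3 applies.

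**Step 5: the expansion.** Put $\bar\delta=\max\delta_i$. By (3.3), $\int fs+\int w\le C\bar\delta^\sigma$. Take $X$ supported in $B(\xi_i,2r_0)$ with $X=x-x_i$ on $B_i$. Then
$$|G_X+1_{B_i\times B_i}|\le C(s(x)+s(y)),\qquad|\kappa_X-b1_{B_i}(x)|\le C\big(s(x)+s(y)+1_{|x-y|>r_0}\big).$$
So (2.3) gives $-\frac12a_i(f)^2+b\,a_i(f)=O(\bar\delta^\sigma)$, that is,
$$a_i(f)=M+O(\bar\delta^\sigma).\tag{3.4}$$
Together with Lemma 5(c), this gives $\|f-\sum F_i\|_Y\to0$. Lemma 5(a) and (d) now give (1.1). Inserting (1.1) in $w(x_i)=\delta_i^{-b}$ gives $b\log(\delta_i/\varepsilon)\to S_i(\xi)$. The whole argument is unchanged for $K_j\to K$. ∎

From (1.1) and $I\omega=F/\omega$ we also obtain
$$w\asymp\varepsilon^b(\varepsilon+s)^{-2b},\qquad f\le C\varepsilon^n(\varepsilon+s)^{-2n}.\tag{3.5}$$

## 4. Proof of Theorem B

Fix a critical point $\xi^*$ of $\mathcal F_m$. Use the notation of §2.3 with $x_i=\xi_i^*$ and $\delta_i=\varepsilon e^{S_i(\xi^*)/b}$. Put
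$$f^*=\sum_iF_i,\qquad w^*=\varepsilon^bKe^{Gf^*}.$$
By Lemma 5(d), $w^*\to\omega$ in every core and $w^*\asymp\varepsilon^b(\varepsilon+s)^{-2b}$. Hence $w^*Iw^*\le Cf^*$, and Lemmas 2 and 5(c) give
$$\|w^*Iw^*-f^*\|_*\to0.\tag{4.1}$$

Let $Z_0=b+z\cdot\nabla\log\omega$ and $Z_l=\partial_l\log\omega$ for $1\le l\le n$. Under stereographic projection, $F\,dz$ becomes a multiple of surface measure on $\mathbb S^n$. The $Z_l$ become an orthogonal basis of the spherical harmonics of degree one. For $k=(i,l)$ put $W_k=F_i\,Z_l((x-\xi_i^*)/\delta_i)$. Since $\int FZ_l=0$, we have $\|W_k\|_Y\le C$.

### 4.1 Deforming the kernels

Let $\eta$ be a cutoff equal to $1$ on $B(0,2r_0)$ and supported in $B(0,3r_0)$. For $p=(t,\xi)\in\mathbb R^m\times\Omega^m$ near $p^*=(0,\xi^*)$, define a diffeomorphism of $\Omega$ by
$$\Phi_p(x)=x+\sum_i\eta(x-\xi_i^*)\big[\xi_i-\xi_i^*+(e^{t_i}-1)(x-\xi_i^*)\big].$$
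Let $j_p$ be its Jacobian. Write $q^\#$ for the push-forward of a density $q$ by $\Phi_p$. Put
$$G_p(x,y)=G(\Phi_px,\Phi_py),\qquad K_p=j_p^{b/n}K\circ\Phi_p .$$
Let $I_p$ be $I$ with its kernel multiplied by
$$A_p(x,y)=\big(j_p(x)j_p(y)\big)^{\frac\alpha{2n}}\frac{|x-y|^\alpha}{|\Phi_px-\Phi_py|^\alpha}.$$
For $\alpha=n$ put $I_p=I$. If $\hat w=j_p^{b/n}w\circ\Phi_p$, then $wIw=(\hat wI_p\hat w)^\#$.

The kernels $A_p$ and $G_p-G$ do not depend on $\varepsilon$. They are smooth functions of $p$ with values in $L^\infty(\Omega\times\Omega)$. On $B_i\times B_i$ and on $B_i$ respectively,
$$A_p=1,\qquad G_p=-\log|x-y|-t_i+H(\Phi_px,\Phi_py),\qquad\log K_p=bt_i+\log K\circ\Phi_p.\tag{4.2}$$

For $h\in L^\infty(\Omega)$ and $c\in\mathbb R^{m(n+1)}$ define
$$q=f^*+h,\qquad\phi=G_pq-Gf^*+\log(K_p/K),\qquad N_p(\phi)=w^*e^\phi\,I_p(w^*e^\phi),$$
$$\Psi(h,c,p)=\Big(q-N_p(\phi)-\sum_kc_kW_k,\ \big(\textstyle\int W_k\phi\big)_k\Big).$$
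For $u=Gq^\#$ we have $\hat w=w^*e^\phi$. So $u$ solves $(P_\varepsilon)$ if and only if $q=N_p(\phi)$.

Measure $h$ in $\|\cdot\|_Y$ and the first component of $\Psi$ in $\|\cdot\|_*$. For bounded $\phi$, $N_p(\phi)$ and its derivatives in $(\phi,p)$ are bounded pointwise by $Cf^*$. By Lemma 5(a), the first and second derivatives of $\Psi$ are therefore bounded near $(0,0,p^*)$, uniformly in $\varepsilon$. By (4.1), $\Psi(0,0,p^*)\to0$. The linearization in $(h,c)$ at this point is
$$\mathcal L(h,c)=\Big(h-TGh-\sum c_kW_k,\ \big(\textstyle\int W_kGh\big)_k\Big),\qquad Tv=v\,w^*Iw^*+w^*I(w^*v).$$
By Lemmas 2 and 5(c),
$$\|Tv\|_*\to0\quad\text{if $v$ is bounded and tends to $0$ in every core.}\tag{4.3}$$

### 4.2 The linear estimate

**Lemma 6.** *Let $\varepsilon\to0$, $\lambda\in[0,1]$, $\|h\|_Y+|c|+|e|\le C$ and $v=Gh$. Suppose that*
$$\Big\|h-\lambda Tv-\sum c_kW_k-\sum e_iF_i\Big\|_*\to0,\qquad\int W_kv\to0\ \text{ for all }k.$$
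*Suppose also that either $\lambda=1$ and $e=0$, or $\int F_iv\to0$ for all $i$. Then $\|h\|_Y+|c|+|e|\to0$.*

*Proof.* Pass to a subsequence on which $\lambda$, $c$ and $e$ converge, and use the same letters for the limits. By Lemma 5 we may assume that $v$ converges in core $i$ to a bounded function $V$. Then $h$ converges in that core to
$$F\psi:=\lambda\big(FV+\omega I(\omega V)\big)+F\Big(e_i+\sum_lc_{il}Z_l\Big).$$
Since $a_i(h)=O(1/L)$, we have $\int F\psi=0$. By Lemma 5(b), $V=\log\frac1{|\cdot|}*(F\psi)+\text{const}$.

Expand $V=\sum V_\ell$ and $\psi=\sum\psi_\ell$ in spherical harmonics. By the Funk–Hecke formula (see [Be]), the map $V\mapsto F^{-1}\omega I(\omega V)$ acts in degree $\ell$ by $\mu_\ell$, and $V_\ell=\beta_\ell\psi_\ell$ for $\ell\ge1$, where
$$\mu_\ell=\prod_{r=0}^{\ell-1}\frac{r+\alpha/2}{r+b},\qquad\beta_\ell=b\,\frac{(\ell-1)!\,(n-1)!}{(n+\ell-1)!}.$$
We have $\beta_1(1+\mu_1)=1$. Also $\mu_\ell$ is nonincreasing and $\beta_\ell$ is strictly decreasing. For $\ell\ge2$, the equation $V_\ell=\lambda\beta_\ell(1+\mu_\ell)V_\ell$ therefore gives $V_\ell=0$.

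Orthogonality gives $V_1=0$. Hence $\psi_1=0$ and $c_{il}=0$. Finally $\psi_0=2\lambda V_0+e_i=0$, and either additional hypothesis gives $V_0=e_i=0$.

So $v\to0$ in every core. By (4.3), $\|h\|_*\to0$. By Lemma 5(a), $La_i(h)\to0$. ∎

For fixed $\varepsilon$, $\mathcal L$ is a compact perturbation of the identity of $L^\infty\times\mathbb R^{m(n+1)}$. Lemma 6 shows that it has a uniformly bounded inverse for small $\varepsilon$.

The implicit function theorem now applies on neighbourhoods independent of $\varepsilon$. For $p$ near $p^*$, the equation $\Psi=0$ has a unique small solution $(h_p,c_p)$. This solution is bounded in $C^2$ as a function of $p$, and
$$\|h_p\|_Y+|c_p|\le C|p-p^*|+o(1).\tag{4.4}$$

Put $q_p=f^*+h_p$, $a_i=a_i(q_p)$ and $\tau_i=L(a_i-M)$. Since $a_i(f^*)=M+O(\varepsilon^n)$, the map $\tau$ is bounded in $C^2$ and $\tau(p^*)\to0$. We claim that
$$\partial_t\tau(p^*)\to b\,\mathrm{Id}.\tag{4.5}$$

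To prove this, let $g=(\partial_{t_i}G_p)f^*+\partial_{t_i}\log K_p$ at $p=p^*$. By (4.2), $g$ is bounded, tends to $-M+b=-b$ in core $i$, and tends to $0$ in the other cores. The explicit derivative $\partial_{t_i}N_p$ tends to $0$ in $\|\cdot\|_*$, by (4.2) and Lemmas 2 and 5(c). Differentiating $\Psi=0$ gives
$$\mathcal L(\partial_{t_i}h_p,\partial_{t_i}c_p)=\big(Tg,\ -\textstyle\int W_kg\big)+o(1).$$
The function $g+GF_i/(2L)$ is bounded and tends to $0$ in every core. By (4.3), $(F_i/(2L),0)$ solves the same equation up to $o(1)$. Hence $\|\partial_{t_i}h_p-F_i/(2L)\|_Y\to0$, which proves (4.5).

### 4.3 The reduced functional

Put $u_p=Gq_p^\#$ and
$$\mathcal E(p)=J(u_p)=\tfrac12\int q_pG_pq_p-\tfrac12\int N_p(\phi).$$
Differentiate in $p$. Use $\partial(G_pq_p)=\partial\phi-\partial\log K_p$ and $\int(q_p-N_p)\,\partial\phi=\sum c_k\int W_k\partial\phi=0$. The result is the exact formula
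$$-\partial\mathcal E=\int q_p\,\partial\log K_p+\frac12\iint(\partial G_p)\,q_p(x)q_p(y)+\frac12\int(\partial N_p)(\phi),\tag{4.6}$$
where the last derivative falls on $A_p$ only.

We have $|q_p|+|\partial q_p|\le C\Theta_\sigma$ and $\int s\,\Theta_\sigma\le C\varepsilon^\sigma$. The functions $\partial\log K_p$ and $\partial G_p$ and their $p$-derivatives are bounded. They are Lipschitz on each $B_i$ and each $B_i\times B_l$ respectively. So in (4.6) we may replace them by their values at the centres, with an error $O(\varepsilon^\sigma)$ in $C^1$.

The last term of (4.6) is also $O(\varepsilon^\sigma)$ in $C^1$. Indeed, $\partial A_p$ vanishes on each $B_i\times B_i$, while $\int w^*\le C\varepsilon^\sigma$ and $w^*Iw^*\le C\varepsilon^n$ outside the balls. Therefore, in $C^1$,
$$-\partial_{t_i}\mathcal E=ba_i-\tfrac12a_i^2+O(\varepsilon^\sigma),$$
$$-\partial_{\xi_i}\mathcal E=a_i\nabla\log K(\xi_i)+\tfrac12a_i^2\nabla\mathcal R(\xi_i)+\sum_{l\ne i}a_ia_l\nabla_xG(\xi_i,\xi_l)+O(\varepsilon^\sigma).$$
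Since $a_i=M+\tau_i/L$, we conclude that, in $C^1$ on a fixed neighbourhood of $p^*$,
$$L\,\partial_t\mathcal E=b\tau+o(1),\qquad\partial_\xi\mathcal E=-M\nabla\mathcal F_m(\xi)+o(1).\tag{4.7}$$

The map $p\mapsto q_p^\#$ is $C^1$ into $H^{-1}(\Omega)$. Hence $p\mapsto u_p$ is $C^1$ into $\mathcal H$, and
$$J'(u_p)=\sum_kc_{p,k}W_k^\#.\tag{4.8}$$

**Lemma 7.** *If $\varepsilon\to0$ and $p\to p^*$, the square matrix $\big(\int W_k^\#\,\partial u_p\big)$ is eventually invertible.*

*Proof.* Differentiating $\int W_k^\#u_p=\int W_k\big(Gf^*-\log(K_p/K)\big)$ gives
$$\int W_k^\#\partial u_p=-\int W_k\,\partial\Phi_p\cdot(\nabla u_p\circ\Phi_p)-\int W_k\,\partial\log K_p .$$
The last integral tends to $0$, because $\int FZ_l=0$. Apply (4.4) and Lemma 5(b) with centres $\xi_i$ and scales $e^{t_i}\delta_i$. We get $|\nabla u_p\circ\Phi_p|\le C/(\varepsilon+s)$, and $\delta_i\nabla u_p\circ\Phi_p\to\nabla\log\omega$ in core $i$. After the $\xi_i$-rows are multiplied by $\delta_i$, the matrix tends to the diagonal matrix with entries $-\int FZ_l^2$. ∎

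Thus, for $p\to p^*$, $u_p$ is a solution if and only if $\nabla\mathcal E(p)=0$.

### 4.4 Existence and uniqueness

By (4.5) and (4.7), for $\xi$ in a fixed neighbourhood of $\xi^*$ the equation $\partial_t\mathcal E=0$ has a unique small solution $t(\xi)$. It satisfies $|t(\xi)|\le C|\xi-\xi^*|+o(1)$ and $|Dt|\le C$. The gradient of $\mathcal E(t(\xi),\xi)$ converges in $C^1$ to $-M\nabla\mathcal F_m$.

If $\xi^*$ is isolated with nonzero degree, $\mathcal E$ therefore has critical points $p_\varepsilon\to p^*$. This proves B(1). If $\xi^*$ is nondegenerate, $p_\varepsilon$ is the only critical point in a fixed neighbourhood of $p^*$.

For uniqueness it remains to show that any sequence $u$ blowing up at $\xi^*$ has the form $u_p$ with $p\to p^*$. Let $x_i'$ and $\delta_i'$ be its centres and scales from Theorem A. Then $x_i'\to\xi_i^*$ and $\delta_i'/\delta_i\to1$. For small $(\vartheta_i,\zeta_i)\in\mathbb R\times\mathbb R^n$ define $p$ by
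$$\xi_i=x_i'+\delta_i'\zeta_i,\qquad e^{t_i}\delta_i=e^{\vartheta_i}\delta_i',$$
and define $q$ by $q^\#=f$. By (3.5), the function $\phi=\log(\hat w/w^*)$ is bounded. In core $i$ it converges, uniformly in $(\vartheta,\zeta)$, to
$$b\vartheta_i+\log\omega(\zeta_i+e^{\vartheta_i}z)-\log\omega(z).$$
This limit vanishes at $(\vartheta_i,\zeta_i)=0$, where its derivatives are $Z_0,\dots,Z_n$. So the maps $(\vartheta,\zeta)\mapsto(\int W_k\phi)_k$ converge uniformly to a map with a nondegenerate zero at $0$. By Brouwer degree they have zeros tending to $0$.

At such a zero, $p\to p^*$ and $\Psi(q-f^*,0,p)=0$. By (3.4), (3.5) and Lemma 5(c), $\|q-f^*\|_Y\to0$. Hence $q=q_p$ and $u=u_p$. This proves the uniqueness in B(2).

### 4.5 Nondegeneracy and index

Let $p=p_\varepsilon$ and $u=u_p$. Let $\mathcal T$ be the span of the derivatives $\partial u_p$, and put
$$\mathcal X=\{v\in\mathcal H:\textstyle\int W_k^\#v=0\text{ for all }k\}.$$
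By Lemma 7, $\mathcal H=\mathcal T\oplus\mathcal X$. Since $c_p=0$, differentiating (4.8) shows that this sum is orthogonal for $J''(u)$. On $\mathcal T$, the matrix of $J''(u)$ is $D^2\mathcal E(p)$. Multiply its $t$-rows and $t$-columns by $\sqrt L$. By (4.5) and (4.7), the result tends to
$$\operatorname{diag}\big(b^2\,\mathrm{Id},\,-MD^2\mathcal F_m(\xi^*)\big).$$
It remains to show that $J''(u)$ is nondegenerate on $\mathcal X$, with index $m$. We use that $\|\phi\|_\infty\to0$ and $\|(G_p-G)h\|_\infty=o(\|h\|_*)$.

*The index is at least $m$.* By Lemma 5, the matrix $\int W_kG_pW_{k'}$ tends to a positive diagonal matrix, and $\int W_kG_pF_i=\int F_iG_pW_k=O(1)$. So there are coefficients $c_k=O(1/L)$ for which
$$v_i=G\Big(\frac{F_i}{ML}+\sum c_kW_k\Big)^\#\in\mathcal X .$$
We have $\|v_i\|^2=O(1/L)$. The function $v_i\circ\Phi_p$ is bounded, tends to $1$ in core $i$, and tends to $0$ in the other cores. Thus the matrix $J''(u)[v_i,v_l]$ tends to $-2M\,\mathrm{Id}$.

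*Index plus nullity is at most $m$.* We show that $J''(u)$ is positive definite on $\{v\in\mathcal X:\int F_i^\#v=0\text{ for all }i\}$. Suppose not. The form $\|v\|^2-J''(u)[v,v]$ is compact. On the unit sphere of this subspace it attains a maximum $1/\lambda\ge1$. The maximizer $v$ is bounded, since $G$ maps $L^2$ to $L^\infty$. Its Euler–Lagrange equation reads
$$v\circ\Phi_p=G_ph,\qquad h=\lambda\,DN_p(\phi)\,G_ph+\sum c_kW_k+\sum e_iF_i .$$
After normalizing $\|h\|_Y+|c|+|e|=1$, this contradicts Lemma 6. This completes the proof of B(2).

For B(3), note that a bounded sequence of solutions with $\varepsilon\to0$ tends to $0$. By the contraction principle, for small $\varepsilon$ there is exactly one solution with $\|u\|_\infty\le1$, and $J''$ is positive definite there. Theorem A and B(2) account for all other solutions. Finiteness of the critical sets follows from Lemma 8 below.

For density, replace $K$ by $Ke^P$, where $P$ is a polynomial of degree at most $2\Lambda/M$. By Hermite interpolation, $(P,\xi)\mapsto\nabla\mathcal F_m(\xi)$ is a submersion. By Sard's theorem, almost every $P$ makes all these $\mathcal F_m$ Morse. ∎

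## 5. Proof of Theorem C

**Lemma 8.** *The critical set of $\mathcal F_m$ is compact in $\mathcal C_m$, and*
$$\deg(-\nabla\mathcal F_m,\mathcal C_m,0)=\chi(\chi-1)\cdots(\chi-m+1).$$

*Proof.* Let $\tilde d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $d$ near $\partial\Omega$. Put $X=\nabla\tilde d$. We use two homotopies.

First deform $\mathcal F_m$ linearly to $\sum_i\log\tilde d(\xi_i)-\sum_{i<l}\log|\xi_i-\xi_l|$. By Lemma 1(a), throughout this deformation the derivative in the direction $(X(\xi_i))_i$ is at least $c\sum_i1/d(\xi_i)-C$. So the zeros stay away from $\partial\Omega$.

Next consider the fields
$$V_i=-\nabla\log\tilde d(\xi_i)+\sum_{l\ne i}\theta_{il}\frac{\xi_i-\xi_l}{|\xi_i-\xi_l|^2}.$$
Here $\theta_{il}=1$ for $l<i$, while $\theta_{il}$ decreases from $1$ to $0$ for $l>i$. Choose $i$ with $\tilde d(\xi_i)$ minimal. Taylor's formula gives $X(\xi_i)\cdot(\xi_i-\xi_l)\le C|\xi_i-\xi_l|^2$. Hence $X(\xi_i)\cdot V_i\le C-c/d(\xi_i)$, and again the zeros stay away from $\partial\Omega$.

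Away from $\partial\Omega$, the fields of both homotopies have the form
$$V_i=O(1)+\sum_{l\ne i}\theta_{il}\frac{\xi_i-\xi_l}{|\xi_i-\xi_l|^2},$$
with bounded $\theta_{il}\ge0$ and with $\theta_{il}\ge1$ for $l<i$. Suppose that along a sequence of zeros several points have the same limit. Let $l_0$ be the least index in this cluster, and let $\xi_i$ be its point farthest from $\xi_{l_0}$. Then $(\xi_i-\xi_{l_0})\cdot(\xi_i-\xi_l)\ge0$ for every $l$ in the cluster. So $(\xi_i-\xi_{l_0})\cdot V_i\ge1-o(1)$, a contradiction. Thus all zeros stay in a compact subset of $\mathcal C_m$.

In the final field, $V_i$ depends only on $\xi_1,\dots,\xi_i$. As a field in $\xi_i$ it points outward near $\partial\Omega$ and has $i-1$ poles, each of index $+1$. By the Poincaré–Hopf theorem its zeros have total index $\chi-(i-1)$. Perturb $V_1,V_2,\dots$ successively to make the zeros nondegenerate. The Jacobian is block triangular, so the counts multiply. ∎

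Let $mM<\rho<(m+1)M$. On $C(\overline\Omega)$ consider the compact maps
$$\mathcal K_\lambda(u)=\min\Big\{\lambda,\frac\rho{\int N(u)}\Big\}\,GN(u),\qquad\lambda>0.$$
A fixed point either solves $(M_\rho)$, or solves $(P_\varepsilon)$ with $\varepsilon^{2b}=\lambda$ and mass less than $\rho$. By Theorem A, the fixed points are uniformly bounded for $\lambda\ge\lambda_0>0$. On a fixed ball, $\mathcal K_\lambda$ is the mean field map once $\lambda$ is large. So the total degree of $\mathrm{Id}-\mathcal K_\lambda$ is $\mathfrak d(\rho)$ for every $\lambda>0$.

The solutions of $(M_\rho)$ are bounded, so none of them is a fixed point when $\lambda$ is small. Hence, for small $\varepsilon$,
$$\mathfrak d(\rho)=\text{total degree of the solutions of }(P_\varepsilon)\text{ with mass less than }\rho.\tag{5.1}$$

By Theorem A, $\mathfrak d(\rho)$ does not depend on $K$. Choose $K$ as in B(3). A nondegenerate solution contributes $(-1)^{\text{Morse index}}$ to (5.1). By Theorem B and Lemma 8,
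$$\mathfrak d(\rho)=1+\sum_{l=1}^m\frac{(-1)^l}{l!}\deg(-\nabla\mathcal F_l,\mathcal C_l,0)=\sum_{l=0}^m(-1)^l\binom\chi l=\binom{m-\chi}m.$$

Formula (5.1) holds for every $K$. So the solutions with mass between $(m-\frac12)M$ and $(m+\frac12)M$ have total degree $(-1)^m\binom\chi m$. With Theorem A, this proves the last assertion. ∎

## 6. Proof of Theorem D

Let $u$ blow up at $m\ge2$ points. Put $a_i=a_i(f)$ and $\Pi_{il}=\Pi(B_i\times B_l)$. By (3.5),
$$\int fs^2=O(\varepsilon^2L),\qquad\int_{\Omega\setminus\bigcup B_i}f=O(\varepsilon^n),\qquad\int_{B_i}w\asymp\varepsilon^{\alpha/2},\qquad\int ws=o(\varepsilon^{\alpha/2}).$$
In particular, $\Pi_{il}\asymp\varepsilon^\alpha$ for $i\ne l$.

Let $\bar x_i=x_i+O(\varepsilon)$ be the centre of mass of $f$ on $B_i$. Apply (2.3) with $X$ supported in $B(\xi_i,2r_0)$ and equal to $x-\bar x_i$ on $B_i$. Expand $X\cdot\nabla\log K$ and $G_X$ at the centres of mass. The linear terms integrate to zero. So the first two terms of (2.3) equal $-\frac12a_i^2+O(\varepsilon^2L)$.

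On $B_i\times B_i$ we have $\kappa_X=b$. On $B_i\times B_l$ and $B_l\times B_i$ with $l\ne i$, we have $\kappa_X=\frac n2+O(\varepsilon+s(x)+s(y))$. On the other products of balls, $\kappa_X=0$. Since $a_i=\sum_l\Pi_{il}+O(\varepsilon^n)$ and $n-b=\alpha/2$,
$$\iint\kappa_X\,d\Pi=ba_i+\Big(\frac\alpha2+o(1)\Big)\sum_{l\ne i}\Pi_{il}+O(\varepsilon^n).$$
Because $\alpha<2$, we have $\varepsilon^2L=o(\varepsilon^\alpha)$. Identity (2.3) becomes
$$a_i(a_i-M)=(\alpha+o(1))\sum_{l\ne i}\Pi_{il}.$$
Dividing by $a_i\to M$ and summing over $i$ gives
$$\rho(u)-mM=\Big(\frac\alpha M+o(1)\Big)\sum_{i\ne l}\Pi_{il}\asymp\varepsilon^\alpha .$$

By Theorem A, the solutions of $(M_\rho)$ with $(m-\frac12)M\le\rho\le mM$ are therefore uniformly bounded. Homotopy invariance and Theorem C give the degree at $mM$. If $\chi\le0$, all the degrees in Theorems C and D are positive. ∎

## 7. Proof of Theorem E

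**Part 1.** Let $X=x-x_0$ with $X\cdot\nu>0$. The right side of (2.3) is nonnegative, and $\kappa_X=b$. By Lemma 1(b),
$$\int f\psi\le C_0\,\rho(u),\qquad\text{where }\psi(x)=\int E(x,y)f(y)\,dy .$$
So the set $A=\{\psi\le2C_0\}$ carries at least half of the mass. In particular $A$ is nonempty. Since $E(x,y)\ge c\,d(y)$, it follows that $\int fd\le C$. As $f\ge c\varepsilon^{2b}$, also $\varepsilon\le C$.

Put $A'=A\cap\{d<s_0\}$, with $s_0$ to be fixed. Let $x\in A'$ and $B=B(x,d(x)/2)$. Then $\int_Bf\le Cd(x)\psi(x)\le Cs_0$. For $x'\in B(x,d(x)/4)$ and $y\notin B$, (2.1) gives $G(x',y)\le Cd(x)E(x,y)$. Hence
$$u(x')\le C+C\int_B\log\frac{2d(x)}{|x'-y|}\,f(y)\,dy .$$
For $s_0$ small, Jensen's inequality, used as in [BM], gives $\int_{B(x,d(x)/4)}e^{2u}\le Cd(x)^n$. Vitali's covering lemma, applied to the balls $B(x,d(x)/20)$, then gives $\int_{A'}w^2\le C$.

The operator $I$ is positive semidefinite and bounded on $L^2(\Omega)$. By Cauchy–Schwarz,
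$$\int_{A'}f=\int(w1_{A'})\,Iw\le C\rho(u)^{1/2}.$$
Therefore $\frac12\rho(u)\le C/s_0+C\rho(u)^{1/2}$, and $\rho(u)\le C$.

**Part 2.** Let $\mathsf B$ be the Brownian bridge from $0$ to $0$ in time $1$, for the generator $\Delta$. Put
$$\ell_{\mathsf B}(x)=\sup\{r>0:\ x+r\,\mathsf B([0,1])\subset\Omega\}.$$
Since $\Omega$ is convex, $\ell_{\mathsf B}$ is positive and concave on $\Omega$. The bridge representation of the heat kernel and Brownian scaling give
$$(4\pi t)^{n/2}p_t(x,x)=\mathbb P\big(\sqrt t<\ell_{\mathsf B}(x)\big).$$
By (2.2) and Fubini's theorem,
$$\mathcal R(x)=\text{const}+\mathbb E\log\ell_{\mathsf B}(x).\tag{7.1}$$

Fix $x\in\Omega$, a unit vector $e$ and $0<s_1<d(x)$. Consider the loop that runs along the segment $[0,e]$ and back. For this loop, $\ell(x-s_1e)=\ell(x)+s_1$. The value $\ell_{\mathsf B}(x)$ depends continuously on the nonzero loop $\mathsf B$, and the law of the bridge has full support among loops. So for some $c>0$ the event
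$$\ell_{\mathsf B}(x-s_1e)\ge(1+cs_1)\,\ell_{\mathsf B}(x)$$
has probability $\varpi>0$.

On this event let $0<s<s_1$, and write $\ell_{\mathsf B}(x-se)=(1+a)\ell_{\mathsf B}(x)$. Concavity gives $a\ge cs$ and $\ell_{\mathsf B}(x+se)\le(1-a)\ell_{\mathsf B}(x)$. So the symmetric second difference of $\log\ell_{\mathsf B}$ is at most $\log(1-a^2)\le-c^2s^2$. Off the event it is at most $0$. By (7.1), $\partial_e^2\mathcal R(x)\le-c^2\varpi<0$.

**Part 3.** By Part 2, $D^2\mathcal F_1$ is negative definite. By Lemma 8, $\mathcal F_1$ has a critical point $x_0$. It is unique and is a nondegenerate maximum.

For $m\ge2$ we argue as Grossi and Takahashi [GT]. With $X=x-x_0$, concavity of $\mathcal F_1$ and Lemma 1(b) give
$$\sum_iX(\xi_i)\cdot\nabla_{\xi_i}\mathcal F_m=\sum_iX(\xi_i)\cdot\nabla\mathcal F_1(\xi_i)+M\sum_{i<l}G_X(\xi_i,\xi_l)<0 .$$
So $\mathcal F_m$ has no critical point. Part 1 bounds the mass of every solution. By Theorem B(3), for small $\varepsilon$ the only solutions are the small one, of index $0$, and $u_{\varepsilon,x_0}$, of index $1$. ∎
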